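\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ALIAS}{\textsf{ALIAS}}
\newcommand{\cmd}[1]{\mathtt{#1}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\Let}[2]{\mathsf{let}\;#1\;\mathsf{in}\;#2}
\newcommand{\Case}[2]{\mathsf{case}\;#1\;\mathsf{of}\;#2}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Mutable State and the Call-by-Need Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pippenger proved that eager pure programs can be slower, by a logarithmic
factor, than programs with assignment. Bird, Jones and de Moor then solved his
example in linear time with a lazy pure program, which left open whether
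laziness can always replace assignment. We show that it cannot. There is an
on-line problem over a finite alphabet which takes constant time per symbol with
assignment, and for which every pure program, lazy or eager, needs
$\Omega(n\log n/\log\log n)$ steps on inputs of length $n$. The gap is within a
factor $\log\log n$ of the largest possible one. The proof treats call-by-need
as a discipline in which only values are copied. It does not need Pippenger's
assumption that data are indivisible atoms.
\end{abstract}

\section{Introduction}\label{sect:intro}

A pure functional program can imitate assignment by keeping the store in a
search tree, at a logarithmic cost per access. Pippenger~\cite{Pip} showed that
this cost is sometimes unavoidable. His theorem has three hypotheses. The
computation is \emph{on-line}: each answer is due before the next input is
available. It is \emph{symbolic}: inputs are atoms that cannot be taken apart or
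encoded. Finally, evaluation is \emph{eager}.

The last hypothesis is essential to his example, which Bird, Jones and de
Moor~\cite{BJM} solved lazily in linear time. The reason can be seen in the
expression
$$
\Let{x=M}{N}.
$$
Under call-by-need, $M$ is suspended, and it is overwritten with its value when
$x$ is first demanded. Every structure that mentions $x$ sees the change at
once. Laziness is thus a restricted form of mutation, and many efficient data
structures rely on it~\cite{Oka}. Whether it is always as efficient as
unrestricted mutation has, as far as we know, been open since~\cite{BJM}.

Our setting has a parallel in the work of Coppola, Dal Lago and Ronchi Della
Rocca~\cite{CDR}. They reconcile the lambda calculus with Elementary Affine
Logic by allowing only \emph{values} to be copied. They divide premises into
modal ones, linear ones, and \emph{parked} ones, which will become modal later.
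Subject reduction then holds, and the cost of reduction can be estimated level
by level. Call-by-need has the same copying discipline~\cite{MOTW}, and its heap
divides in the same way into values, computations in progress, and suspensions.
Here we prove a lower bound instead of an upper bound.

We define a problem \ALIAS, with seven input symbols and two output symbols, for
which the following hold:
\begin{enumerate}[$\bullet$]
\item A program with assignment solves it in constant time per symbol.
\item Every pure on-line program needs $\Omega(n\log n/\log\log n)$ steps. The
  program may use higher-order functions, cyclic definitions and any mixture of
  lazy and eager evaluation.
\item With unit-cost word arithmetic and immutable vectors with constant-time
  indexing, $\Omega(n\log n/(\log\log n)^2)$ steps are still needed.
\end{enumerate}
Two of Pippenger's three hypotheses are therefore removed together, at the price
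of a factor $\log\log n$. The on-line hypothesis remains.

The copying discipline enters twice. First, an address is bound at most once to
a suspension and at most once to a value, so only few bindings can ever be
reached from it in a few steps. Second, subject reduction shows that every
binding remains a true equation forever. Reading an old binding thus tells a
program nothing about what has happened since. To report that a bit has
\emph{not} been set, a pure program must consult something from every period in
which it might have been set.

Section~\ref{sect:existing} discusses earlier work, and
Section~\ref{sect:prelim} defines the language and the problem.
Section~\ref{sect:machine} presents the machine and its structural properties.
The lower bound is proved in Section~\ref{sect:bounds} and carried over to other
languages in Section~\ref{sect:ext}. Section~\ref{sect:concl} states what is
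left open.

\section{Comparison with Earlier Work}\label{sect:existing}

Ben-Amram and Galil~\cite{BG} separated random access from pointer access,
assuming incompressible data. Pippenger~\cite{Pip} separated two pointer models,
impure and eager pure Lisp, by the optimal factor $\log n$. His problem is to
apply a stored permutation repeatedly to new atoms. His proof counts the ways in
which a short computation can route atoms to the output. It does not apply to
bits, which can be recoded, and by~\cite{BJM} its conclusion is false for lazy
programs. We know of no earlier separation of lazy from impure pointer programs,
and of none for eager programs over a finite alphabet.

Our machine is a variant of Sestoft's~\cite{Ses}, and our subject reduction
theorem is a form of Launchbury's correctness theorem~\cite{Lau}.
From~\cite{CDR} we take the names of the three zones. We share with it the
emphasis on copying values and the
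pattern of following subject reduction with an analysis by levels. We invoke no
theorem of that paper. Our judgements assign denotations instead of formulae,
and our levels measure age instead of modal depth.

The counting uses known tools from data structure lower bounds. Cutting the past
into geometrically growing periods is the chronogram method of Fredman and
Saks~\cite{FS}. Keeping a small part of memory that answers many queries is cell
sampling~\cite{Sie,PTW}. Larsen~\cite{Lar} combined the two. Our set system is a
random disperser~\cite{Sip}. These tools alone cannot give our result, since
they bound programs with assignment as well, and \ALIAS\ is easy for those. The
additional ingredients are the Transfer Lemma, which makes negative answers
expensive for pure programs only, and the grouping of bindings into boxes, which
gains a factor $\log\log n$.

\section{Preliminaries}\label{sect:prelim}

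We recall a standard untyped lazy language and its semantics, and then define
the problem. Logarithms are to base $2$.

\begin{defi}[Terms, Values, Alternatives]\hfill
\begin{enumerate}[i)]
\item Let $C$ range over a finite set of constructors, each with an arity.
  Terms, values and alternatives are given by
  \begin{align*}
  M,N&::= x\mid V\mid M\,x\mid \Let{x_1=M_1,\ldots,x_l=M_l}{N}\mid\Case{M}{A}\\
  V&::=\lambda x.M\mid C\,x_1\cdots x_l\\
  A&::=\{C_1\,\vec x_1\to M_1;\ \ldots;\ C_l\,\vec x_l\to M_l;\ \_\to N\}.
  \end{align*}
  The $\mathsf{let}$ is recursive. A \emph{program} is a closed term.
\item $A(V)$ is the body of the first alternative matching $V$, with the
  arguments of $V$ substituted for the pattern variables. The pattern $\_$
  matches every value.
\end{enumerate}
\end{defi}

A lazy application $MN$ is written $\Let{x=N}{M\,x}$, and an eager one is
written $\Let{x=N}{\Case{x}{\{\_\to M\,x\}}}$. Eager programs are thus a special
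case, up to a constant factor in time.

We use the usual semantics in a domain
$D\cong([D\to D]+\sum_C D^{\mathrm{arity}(C)})_\bot$, with application written
$z\cdot z'$ and $\mathsf{let}$ interpreted by least fixed points. A
\emph{valuation} $\rho$ is a partial map from variables to $D$. The denotation
$\den{M}\rho$ depends only on the values of $\rho$ at the free variables of $M$.
We need just the following standard facts.
\begin{enumerate}[(D1)]
\item $\den{x}\rho=\rho(x)$ and $\den{C\,\vec x}\rho=C(\rho(\vec x))$.
  Constructors denote injective maps with disjoint ranges.
\item $\den{M\,y}\rho=\den{M}\rho\cdot\rho(y)$ and
  $\den{\lambda x.M}\rho\cdot\rho(y)=\den{M\{y/x\}}\rho$.
\item Alternatives denote maps $\den{A}\rho:D\to D$, with
  $\den{\Case{M}{A}}\rho=(\den{A}\rho)(\den{M}\rho)$ and
  $(\den{A}\rho)(\den{V}\rho)=\den{A(V)}\rho$.
\item If the variables $\vec a$ are fresh, then $\rho$ has an extension $\rho'$
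  to $\vec a$ such that $\rho'(a_i)=\den{M_i\{\vec a/\vec x\}}\rho'$ for all
  $i$, and $\den{\Let{\vec x=\vec M}{N}}\rho=\den{N\{\vec a/\vec x\}}\rho'$.
\end{enumerate}

\begin{defi}[The problem \ALIAS]
Every node of the infinite binary tree $\{0,1\}^*$ refers to a one-bit
\emph{cell}. Initially each node has its own cell, containing $0$. A
\emph{cursor} starts at the root, and a \emph{register} starts with a reference
to the cell of the root. The input is a sequence of the following commands:
\begin{center}
\begin{tabular}{ll}
$\cmd{0}$, $\cmd{1}$ & move the cursor to the corresponding child;\\
$\cmd{top}$ & move the cursor to the root;\\
$\cmd{take}$ & make the register refer to the cell of the cursor node;\\
$\cmd{put}$ & make the cursor node refer to the cell of the register;\\
$\cmd{set}$, $\cmd{reset}$ & write $1$, respectively $0$, in the cell of the cursor node.
\end{tabular}
\end{center}
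After each command, the \emph{answer} is the bit in the cell of the cursor node.
\end{defi}

\begin{prop}\label{prop:upper}
A pointer program with assignment solves \ALIAS\ in constant time per command.
An eager pure program solves it in time $O(\log n)$ for the $n$-th command.
\end{prop}
\begin{proof}
Represent a node by a record with three mutable fields, for its two children and
its cell. Allocate the record and its cell when the node is first visited. Each
command then takes a bounded number of operations. For the pure program, number
the records and cells in order of allocation, keep them in a binary trie indexed
by these numbers, and copy one path at each assignment.
\end{proof}

The second construction applies to any pointer program with assignment, so no
problem can exhibit more than a logarithmic gap.

\section{The Three-Zone Machine}\label{sect:machine}

We now fix the cost model. The machine substitutes \emph{addresses} for
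variables. There are \emph{work addresses} $a_0,a_1,\ldots$, allocated in this
order, and \emph{input addresses} $\iota_0,\iota_1,\ldots$. Both kinds are
treated as free variables.

\begin{defi}[States, Transitions]\hfill
\begin{enumerate}[i)]
\item A \emph{state} has the form $\Delta\mid\Theta\mid M\mid S$. The
  \emph{modal zone} $\Delta$ is a set of bindings $a=V$. The \emph{parking zone}
  $\Theta$ is a set of bindings $a=N$. The term $M$ is the \emph{control}. We
  regard the zone of a binding as part of the binding.
\item The stack $S$ is a list of \emph{frames}. A frame is an address, a list of
  alternatives, or a marker $\#a$. The marked addresses are under evaluation and
  form the \emph{linear zone}.
\item The transitions are those of Table~\ref{tab:machine}, and each costs one
  step. Rules \emph{park} and \emph{promote} \emph{write} the displayed
  bindings. Rules \emph{force} and \emph{copy} \emph{read} the displayed
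  binding.
\end{enumerate}
\end{defi}

\begin{table}[ht]
\centering
\fbox{\small$
\begin{array}{lrcl}
\textit{push}&\Delta\mid\Theta\mid M\,a\mid S&\to&\Delta\mid\Theta\mid M\mid a:S\\[2pt]
\textit{beta}&\Delta\mid\Theta\mid\lambda x.M\mid a:S&\to&\Delta\mid\Theta\mid M\{a/x\}\mid S\\[2pt]
\textit{case}&\Delta\mid\Theta\mid\Case{M}{A}\mid S&\to&\Delta\mid\Theta\mid M\mid A:S\\[2pt]
\textit{match}&\Delta\mid\Theta\mid V\mid A:S&\to&\Delta\mid\Theta\mid A(V)\mid S\\[2pt]
\textit{park}&\Delta\mid\Theta\mid\Let{\vec x=\vec M}{N}\mid S&\to&
  \Delta\mid\Theta,\vec a=\vec M'\mid N'\mid S\\[2pt]
\textit{force}&\Delta\mid\Theta,a=M\mid a\mid S&\to&\Delta\mid\Theta\mid M\mid\#a:S\\[2pt]
\textit{promote}&\Delta\mid\Theta\mid V\mid\#a:S&\to&\Delta,a=V\mid\Theta\mid V\mid S\\[2pt]
\textit{copy}&\Delta,a=V\mid\Theta\mid a\mid S&\to&\Delta,a=V\mid\Theta\mid V\mid S
\end{array}$}
\caption{The machine. In \emph{park}, $\vec a$ are the next unused work
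addresses and the prime denotes the substitution $\{\vec a/\vec x\}$.}
\label{tab:machine}
\end{table}

We represent streams by treating each command and each answer as a unary
constructor, whose argument is the rest of the stream. Conversion to and from
ordinary lazy lists costs a constant per element.

\begin{defi}[On-line runs]\hfill
\begin{enumerate}[i)]
\item A \emph{configuration} consists of zones $\Delta$ and $\Theta$, an output
  address $o$, and the number $p$ of work addresses allocated. Its
  \emph{interface} is $(o,p)$. The run of a program $P$ starts by writing the
  parked binding $a_0=P\,\iota_0$, with interface $(a_0,1)$.
\item The $j$-th command $c$ is processed as follows. One step writes the
  \emph{input binding} $\iota_{j-1}=c\,\iota_j$ in $\Delta$. The machine then
  runs from control $o$ and the empty stack, until the control is a value and
  the stack is empty. This value must be $b\,o'$ with
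  $b\in\{\cmd0,\cmd1\}$. The answer is $b$, and $o'$ is the new output address.
\item $P$ \emph{solves} \ALIAS\ if this succeeds, with the right answers, on
  every finite word of commands. $T_P(n)$ is the largest number of steps on a
  word of length $n$. It is nondecreasing in $n$.
\item In the run on $wv$, the bindings that $v$ \emph{imports} after $w$ are
  those written in the run on $w$ and read while $v$ is processed.
\end{enumerate}
\end{defi}

A program may hold references to the future of its input, as in~\cite{BJM}. It
only may not demand a command that has not arrived.

\begin{exa}
Suppose that $a=\Case{\iota_0}{\{\cmd{set}\,y\to y;\ \_\to\iota_0\}}$ is parked
while the first command is processed, and that the first two commands are
$\cmd{set}$ and $\cmd{top}$. If $a$ is demanded afterwards, the machine performs
\emph{force}, \emph{case}, \emph{copy}, \emph{match}, \emph{copy} and
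\emph{promote}, and writes $a=\cmd{top}\,\iota_2$. Bindings that mentioned $a$
from the start now lead to data more recent than themselves.
\end{exa}

From now on $P$ is a fixed program that solves \ALIAS.

\begin{lem}[Size Lemma]\label{lem:size}
There is an integer $\gamma\geq2$, depending only on $P$, such that:
\begin{enumerate}[i)]
\item a step reads at most one binding, a run of $T\geq1$ steps writes at most
  $\gamma T$ bindings, and a right-hand side contains at most $\gamma$
  addresses;
\item for $T\geq2$, all runs of at most $T$ steps together involve at most
  $T^\gamma$ different bindings and interfaces;
\item in one run, an address receives at most one parked binding and at most one
  modal binding.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on the run, every term in a state is a subterm of $P\,x$ or of some
$c\,x$, with addresses substituted for its free variables. A step introduces a
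bounded number of addresses. This gives i). It also gives ii), since a binding
is specified by its zone, one of finitely many subterms, and a bounded number of
addresses with indices $O(T)$.

For iii), a work address is parked only when it is allocated. Rule \emph{force}
removes that binding and creates the only marker for the address, and
\emph{promote} consumes the marker. An input address is bound only by its input
binding.
\end{proof}

\begin{defi}[Judgements]
A valuation $\rho$ \emph{satisfies} $a=M$ if $\rho(a)=\den{M}\rho$. Frames act
on $D$: an address $a$ maps $z$ to $z\cdot\rho(a)$, alternatives $A$ act as
$\den{A}\rho$, and a marker acts as the identity. Let
$s=\Delta\mid\Theta\mid M\mid F_1:\cdots:F_l$, and let $\rho$ be defined exactly
on the input addresses and the allocated work addresses. Put
$z_0=\den{M}\rho$, and let $z_i$ be the image of $z_{i-1}$ under $F_i$. We write
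$\rho\models s:z$ if
\begin{enumerate}[i)]
\item $\rho$ satisfies all bindings of $\Delta$ and $\Theta$;
\item $\rho(a)=z_{i-1}$ whenever $F_i=\#a$;
\item $z=z_l$.
\end{enumerate}
\end{defi}

\begin{thm}[Subject Reduction]\label{thm:sr}
If $\rho\models s:z$ and $s\to s'$, then $\rho'\models s':z$ for some extension
$\rho'$ of $\rho$.
\end{thm}
\begin{proof}
In each rule we check that the element passed to the remaining stack $S$ is
unchanged, and that new bindings and markers meet their conditions. For
\emph{push} and \emph{beta} this is (D2), and for \emph{case} and \emph{match}
it is (D3). For \emph{park}, take the extension given by (D4). For \emph{force},
the parked binding gives $\rho(a)=\den{M}\rho$. So the control keeps its
denotation, and the new marker meets condition ii). For \emph{promote},
condition ii) gives $\rho(a)=\den{V}\rho$, so the new modal binding is
satisfied. For \emph{copy}, the modal binding gives $\rho(a)=\den{V}\rho$.
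\end{proof}

The valuation is only ever extended. A binding therefore stays true even after
the machine has removed it.

\begin{lem}[Persistence Lemma]\label{lem:pers}
Suppose the machine processes a word $v$ from a configuration with interface
$(o,p)$, not necessarily a reachable one, and answers $b_1,\ldots,b_l$. Let
$\rho$ be defined exactly on the input addresses and on $a_0,\ldots,a_{p-1}$.
Suppose it satisfies the bindings of the configuration and the input bindings of
$v$. Then:
\begin{enumerate}[i)]
\item some extension of $\rho$ to the newly allocated addresses satisfies every
  binding written while $v$ is processed;
\item $\rho(o)=b_1(b_2(\cdots b_l(z)\cdots))$ for some $z\in D$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $l$, the case $l=0$ being trivial. After the first input binding
is written, the state $s$ has control $o$ and an empty stack, so
$\rho\models s:\rho(o)$. Apply Theorem~\ref{thm:sr} at each step until the value
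$b_1\,o'$ is reached, and let $\rho'$ be the last valuation. Each binding is
satisfied when it is written, hence also by $\rho'$. Moreover
$\rho(o)=b_1(\rho'(o'))$. The induction hypothesis applies to $\rho'$ and the
rest of $v$.
\end{proof}

\begin{lem}[Transfer Lemma]\label{lem:transfer}
Let $w$ and $w'$ be words of the same length whose runs end with the same
interface. Suppose that every binding imported by $v$ after $w$ is written at
some time in the run on $w'$. Then $v$ receives the same answers after $w$ and
after $w'$.
\end{lem}
\begin{proof}
Let $(o,p)$ be the common interface and let $w'v=c_1\cdots c_n$. Define
$\rho_0(\iota_j)=\bot$ for $j\geq n$,
$\rho_0(\iota_{j-1})=c_j(\rho_0(\iota_j))$ for $1\leq j\leq n$, and
$\rho_0(a_0)=\den{P\,\iota_0}\rho_0$. By Lemma~\ref{lem:pers}.i), $\rho_0$ has
an extension $\rho$ to $a_0,\ldots,a_{p-1}$ that satisfies every binding written
in the run on $w'$. It also satisfies the input bindings of $v$, which are the
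same after $w$ and after $w'$.

Consider two configurations. The first is the one reached after $w'$. The second
is the one reached after $w$, with all bindings deleted except those that $v$
imports. The machine consults the zones only through \emph{force} and
\emph{copy}. So from the second configuration it processes $v$ with the same
steps and answers as after $w$.

Both configurations have interface $(o,p)$, and $\rho$ satisfies the bindings of
both. By Lemma~\ref{lem:pers}.ii), each of the two sequences of answers consists
of the first $|v|$ constructors of $\rho(o)$. By (D1) they are equal.
\end{proof}

\begin{rem}
The program with assignment of Proposition~\ref{prop:upper} has no such
property. It may read after $w$ a bit $0$ that was also written in the run on
$w'$, but was later overwritten there.
\end{rem}

Finally we group bindings, so that many reads can be charged as one. Fix an
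integer $\ell\geq1$.

\begin{defi}[Boxes]
The vertices of the graph $G(w)$ are all bindings written in the run on $w$,
including those since removed. There is an edge from $f$ to $f'$ if the address
bound by $f'$ occurs in the right-hand side of $f$. The \emph{box} $B_w(f)$ with
\emph{centre} $f$ is the set of vertices reachable from $f$ by fewer than $\ell$
edges. Boxes with different centres count as different.
\end{defi}

By Lemma~\ref{lem:size}, $G(w)$ has out-degree at most $2\gamma$, so a box has
at most $(2\gamma)^\ell$ elements. If $h$ is a prefix of $w$, then
$B_h(f)\subseteq B_w(f)$.

\begin{lem}[Covering Lemma]\label{lem:cover}
If $v$ imports $X$ bindings after $w$, then they lie in the union of at most
$1+X/\ell$ boxes of $G(w)$.
\end{lem}
\begin{proof}
Assume $X>0$, and let $(o,p)$ be the interface after $w$. Call $a_j$ \emph{new}
if $j\geq p$, and $\iota_j$ \emph{new} if $j\geq|w|$. No new address is bound in
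the run on $w$. While $v$ is processed, consider any address in the control, in
the stack, or in a right-hand side written since $w$. By induction on the steps,
it is $o$, or it is new, or it occurs in the right-hand side of a binding
already imported.

So each imported binding, except the one for $o$, is the target of an edge from
a binding imported earlier. Choosing one such edge for each gives a rooted tree
with $X$ vertices. Some residue class of depths modulo $\ell$ contains at most
$X/\ell$ vertices. Take these and the root as centres. Every vertex of the tree
is fewer than $\ell$ edges below a centre.
\end{proof}

\section{Bounds on Evaluation Time}\label{sect:bounds}

The hard inputs first store a family of sets of cells. They then ask repeatedly
whether a set is disjoint from those named before it. Throughout this section
$k$ is an integer, sufficiently large in terms of $\gamma$, and
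$$
U=2^k,\qquad R=U^2,\qquad m=2k+2,\qquad L=2^{\lfloor k/2\rfloor},
$$
$$
\ell=\Big\lfloor\frac{\log k}{\log 2\gamma}\Big\rfloor,\qquad
d=\Big\lfloor\frac{k}{15\log k}\Big\rfloor,\qquad
q=\Big\lfloor\frac{k-2}{7\log k}\Big\rfloor .
$$
With this choice of $\ell$, a box has at most $k$ elements. A \emph{row} is a
word $r\in\{0,1\}^{2k}$, so there are $R$ rows.

\begin{lem}\label{lem:rows}
One can assign to every row $r$ a set $E_r\subseteq\{0,1\}^k$ of $m$ elements so
that:
\begin{enumerate}[i)]
\item if $Z\subseteq\{0,1\}^k$ and $|Z|\leq U/2$, then $E_r\subseteq Z$ for
  fewer than $U$ rows $r$;
\item for independent uniform rows $r,r'$, the sets $E_r$ and $E_{r'}$ meet with
  probability at most $4m^2/U$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose the sets independently and uniformly. For fixed $Z$ as in i) and fixed
$r$, we have $E_r\subseteq Z$ with probability at most $2^{-m}=1/(4R)$. Hence i)
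fails with probability at most $2^UR^U(4R)^{-U}=2^{-U}$. The quantity in ii) has
expectation at most $m^2/U+1/R\leq2m^2/U$. By Markov's inequality, ii) fails
with probability at most $1/2$.
\end{proof}

Fix such an assignment, and enumerate $E_r$ as $e_{r,1},\ldots,e_{r,m}$.

\begin{defi}[Hard inputs]\hfill
\begin{enumerate}[i)]
\item The \emph{preamble} is the concatenation, over all rows $r$ and all
  $1\leq j\leq m$, of the words
  $$
  \cmd{top}\ \cmd0\ e_{r,j}\ \cmd{take}\ \cmd{top}\ \cmd1\ r\ \cmd0^j\ \cmd{put}.
  $$
  It makes the node $1r0^j$ refer to the cell of the node $0e_{r,j}$.
\item The \emph{request} for $r$ is the word
  $\cmd{top}\ \cmd1\ r\ (\cmd0\ \cmd{set})^m$. The \emph{release} of $r$ is the
  same word with $\cmd{reset}$ in place of $\cmd{set}$.
\item A \emph{phase} consists of $L$ requests followed by the releases of the
  same rows. A \emph{hard input} consists of the preamble followed by $R$
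  phases.
\item A \emph{checkpoint} is the position of a request among the last $L/2$
  requests of a phase. Its \emph{history} $h$ is the part of the input before
  that request. A row $r$ is \emph{clear} after $h$ if $E_r$ is disjoint from
  $E_{r'}$ for every $r'$ requested so far in the phase.
\end{enumerate}
\end{defi}

All cells contain $0$ at the start of a phase. So $r$ is clear after $h$ exactly
when, in a request for $r$ following $h$, the last $m$ commands $\cmd0$ are all
answered by $0$.

The preamble has length at most $Rm(5k+8)$, and a phase has length $12(k+1)L$.
All hard inputs have the same length $n_k$, and
\begin{equation}\label{eq:length}
12kRL\leq n_k\leq13kRL .
\end{equation}
Our aim is to show $T_P(n_k)=\Omega(n_kk/\log k)$. Until
Theorem~\ref{thm:main} we may therefore assume
\begin{equation}\label{eq:fast}
T_P(n_k)\leq kn_k .
\end{equation}
In particular, a run on a prefix of a hard input has at most $2^{3k}$ steps.

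Probabilities refer to the following experiment. The $RL$ requested rows are
chosen independently and uniformly. Independently of them, one of the $RL/2$
checkpoints is chosen uniformly.

\begin{defi}[Levels]
Consider a checkpoint with history $h$. Let $1\leq i\leq d$ and $K_i=k^{6i}$.
\begin{enumerate}[i)]
\item \emph{Level} $1$ consists of the last $K_1$ requests of $h$. For $i>1$,
  \emph{level} $i$ consists of the $K_i$ requests just before level $i-1$.
\item A box of $G(h)$ has \emph{level} $i$ if its most recently written binding
  was written during level $i$. We write $W_i$ for the number of such boxes.
\item The history is \emph{$i$-light} if $W_i\leq k^4K_i$ and
  $\sum_{j<i}W_j\leq K_i/k^2$.
\end{enumerate}
\end{defi}

All levels lie in the phase of the checkpoint, because
$\sum_{i\leq d}K_i\leq2\cdot2^{2k/5}\leq L/2$.

\begin{lem}\label{lem:light}
For each $i$, the history fails to be $i$-light with probability at most
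$78\gamma/k$.
\end{lem}
\begin{proof}
Fix a hard input $w$. By~\eqref{eq:fast} and Lemma~\ref{lem:size}, there are at
most $\gamma k^2n_k$ pairs $(f,f')$ with $f'\in B_w(f)$. A box $B_h(f)$ of level
$j$ yields such a pair in which $f'$ was written during level $j$. A given $f'$
is written during level $j$ for at most $K_j$ choices of the checkpoint.
Averaging over checkpoints, and then over $w$, gives
$$
\E[W_j]\leq\frac{\gamma k^2n_kK_j}{RL/2}\leq26\gamma k^3K_j .
$$
Since $\sum_{j<i}K_j\leq2K_i/k^6$, we get
$\E[\sum_{j<i}W_j]\leq52\gamma K_i/k^3$. By Markov's inequality, the two
conditions fail with probability at most $26\gamma/k$ and $52\gamma/k$.
\end{proof}

For each history $h$ and row $r$, fix a set $\mathcal C(h,r)$ of boxes, as in
the Covering Lemma, that covers the imports of the request for $r$ after $h$.
Call $r$ \emph{$i$-cheap} after $h$ if $\mathcal C(h,r)$ contains at most $q$
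boxes of level $i$. Call $h$ \emph{$i$-exceptional} if it is $i$-light and at
least $R/4$ rows are both clear and $i$-cheap after it.

The next lemma is the centre of the argument. In an exceptional history, a few
bindings prove that many rows are clear, and this leaves few possibilities for
the rows of level $i$.

\begin{lem}\label{lem:exceptional}
For each $i$, the history is $i$-exceptional with probability at most $1/U$.
\end{lem}
\begin{proof}
Write $K=K_i$. Fix the checkpoint and all requests before it, except those of
level $i$. The history is then a function $h_x$ of the sequence $x$ of rows
requested at level $i$, which is uniform among $R^K$ possibilities. Call $x$
exceptional if $h_x$ is $i$-exceptional.

We first attach a short summary to each exceptional $x$. Divide the boxes of
level $i$ in $G(h_x)$ into $k^7$ groups of at most $K/k^3$ boxes each. For an
$i$-cheap row $r$, the boxes of level $i$ in $\mathcal C(h_x,r)$ lie within some
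$q$ of the groups. There are at most $k^{7q}\leq U/4$ ways to choose $q$ groups.
So one choice works for a set $Y_x$ of at least $(R/4)/(U/4)=U$ clear rows.

Let $F_x$ be the union of the boxes in these $q$ groups and of all boxes of
levels $1,\ldots,i-1$. Since $q\leq k$ and a box has at most $k$ elements,
$$
|F_x|\leq k\,(qK/k^3+K/k^2)\leq2K/k .
$$
The \emph{summary} of $x$ consists of $F_x$ and the interface after $h_x$. By
Lemma~\ref{lem:size}.ii), the number of summaries is at most
$$
(2^{3\gamma k}+1)^{2K/k+1}\leq2^{12\gamma K}\leq U^{K/2}.
$$

Next we bound the number of exceptional sequences with a given summary. Fix one
of them, $x$, and let $x'$ be any of them. Take $r\in Y_x$ and a box in
$\mathcal C(h_x,r)$. There are two cases.
\begin{enumerate}[$\bullet$]
\item The box has one of the levels $1,\ldots,i$. Then it is contained in
  $F_x=F_{x'}$, so its bindings are written in the run on $h_{x'}$.
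\item All its bindings were written before level $i$ began. Up to that point the
  runs on $h_x$ and $h_{x'}$ coincide, so again its bindings are written in the
  run on $h_{x'}$.
\end{enumerate}
The two histories have the same length and the same interface. By the Transfer
Lemma, the request for $r$ receives the same answers after both. Hence $r$ is
clear after $h_{x'}$.

Let $Z=\bigcup_{r\in Y_x}E_r$, which does not depend on $x'$. Since
$|Y_x|\geq U$, Lemma~\ref{lem:rows}.i) gives $|Z|>U/2$. We have shown that
$E_{r'}$ is disjoint from $Z$ for every row $r'$ of $x'$. By
Lemma~\ref{lem:rows}.i), now applied to the complement of $Z$, fewer than $U$
rows have this property. There are thus at most $U^K$ choices for $x'$.

Altogether at most $U^{3K/2}$ of the $R^K=U^{2K}$ sequences are exceptional, and
$U^{-K/2}\leq1/U$.
\end{proof}

\begin{prop}\label{prop:request}
The expected number of steps spent on the request at the checkpoint is at least
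$\ell(dq/2-1)$.
\end{prop}
\begin{proof}
Let $h$ be the history and $r$ the row requested at the checkpoint. The row $r$
is uniform and independent of $h$. Fix $i$. If $r$ is $i$-cheap, then one of
four events occurs:
\begin{enumerate}[$\bullet$]
\item $h$ is not $i$-light, which has probability at most $78\gamma/k$ by
  Lemma~\ref{lem:light};
\item $h$ is $i$-exceptional, which has probability at most $1/U$ by
  Lemma~\ref{lem:exceptional};
\item $r$ is not clear, which has probability at most $4m^2L/U$ by
  Lemma~\ref{lem:rows}.ii);
\item $h$ is $i$-light but not $i$-exceptional, and $r$ is clear and $i$-cheap,
  which has probability at most $1/4$ by definition.
\end{enumerate}
For large $k$ the sum is at most $1/2$. So the expected number of boxes of level
$i$ in $\mathcal C(h,r)$ is at least $q/2$. A box has at most one level, whence
$\E\,|\mathcal C(h,r)|\geq dq/2$.

If the request imports $X$ bindings, then it takes at least $X$ steps, and
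$|\mathcal C(h,r)|\leq1+X/\ell$. Taking expectations gives the claim.
\end{proof}

\begin{thm}\label{thm:main}
For every program $P$ that solves \ALIAS,
$$
T_P(n)=\Omega\Big(\frac{n\log n}{\log\log n}\Big).
$$
\end{thm}
\begin{proof}
Let $k$ be large. If~\eqref{eq:fast} fails, then $T_P(n_k)>kn_k$. Otherwise
Proposition~\ref{prop:request} applies. Summing over the $RL/2$ checkpoints and
using~\eqref{eq:length}, the expected number of steps on a hard input is at
least
$$
\frac{RL}{2}\,\ell\Big(\frac{dq}{2}-1\Big)\;\geq\;
\frac{n_k}{26k}\,\ell\Big(\frac{dq}{2}-1\Big)\;=\;
\Omega\Big(\frac{n_kk}{\log k}\Big).
$$
In both cases $T_P(n_k)=\Omega(n_kk/\log k)$. By~\eqref{eq:length},
$k=\Theta(\log n_k)$ and $n_{k+1}=O(n_k)$. Since $T_P$ is nondecreasing, the
bound extends to all large $n$.
\end{proof}

A \emph{store library} consists of pure terms for an empty store and for
allocating, reading and writing references, in state-passing style. We only
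require it to work when each operation is applied to the most recent store and
the result of each read is demanded at once.

\begin{cor}\label{cor:store}
No store library performs every such sequence of $n$ operations in
$o(n\log n/\log\log n)$ steps.
\end{cor}
\begin{proof}
Thread the store through the first program of Proposition~\ref{prop:upper}. The
result solves \ALIAS\ with a bounded number of library operations and other
steps per command. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Extensions to Other Languages}\label{sect:ext}

Section~\ref{sect:bounds} uses the machine only through the Size, Transfer and
Covering Lemmas. We consider two other languages in which enough of them
survives.

\subsection{Integers and Immutable Vectors}

Add integer literals as values, and finitely many unit-cost operations from
pairs of integers to integers or Booleans. Add also vector values
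$\langle p,l\rangle$ and two operations on them. Integer and vector operands are
first evaluated, from left to right, by means of additional frames. Then:
\begin{enumerate}[$\bullet$]
\item $\mathsf{tabulate}\;l\;f$ allocates the next addresses
  $a_p,\ldots,a_{p+l-1}$, parks the bindings $a_{p+j}=\Let{y=j}{f\,y}$, and
  returns $\langle p,l\rangle$. It costs $l+1$ steps.
\item $\mathsf{index}\;\langle p,l\rangle\;j$, for $0\leq j<l$, makes $a_{p+j}$
  the control. It costs one step.
\end{enumerate}
Vector values do not occur in programs. As usual for unit-cost arithmetic, we
require the integers in a run of $T$ steps to have $O(\log T)$ bits.

\begin{thm}\label{thm:vectors}
Every program of the extended language that solves \ALIAS\ needs
$\Omega(n\log n/(\log\log n)^2)$ steps on some input of length $n$.
\end{thm}
\begin{proof}
Add to $D$ summands for integers and for finite tuples. Let $\langle p,l\rangle$
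denote $(\rho(a_p),\ldots,\rho(a_{p+l-1}))$. Let $\mathsf{tabulate}$ denote
$(l,z)\mapsto(z\cdot0,\ldots,z\cdot(l-1))$, and let $\mathsf{index}$ denote
projection. Each new frame acts as the corresponding operation with one operand
missing.

The new transitions preserve judgements. For $\mathsf{tabulate}$, extend $\rho$
by $\rho'(a_{p+j})=\rho(f)\cdot j$. For the others, keep $\rho$. The Persistence
and Transfer Lemmas follow as before. The Size Lemma holds as well, when
$\langle p,l\rangle$ is counted as a pair of integers.

The Covering Lemma may fail for large $\ell$, since $\mathsf{index}$ computes an
address. So take $\ell=1$. Boxes are then singletons, and that lemma is trivial.
Proposition~\ref{prop:request} holds with the same proof and gives
$dq/2-1=\Omega(k^2/\log^2k)$ steps per checkpoint. Conclude as in
Theorem~\ref{thm:main}.
\end{proof}

By the argument of Corollary~\ref{cor:store}, laziness and immutable vectors
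together cannot implement updatable arrays in constant amortized time.

\subsection{Pure Lisp with Pointer Equality}

An equality test on pointers has no meaning in $D$, but for eager programs it
does no harm. Consider first-order programs with finitely many registers and
atoms, and with instructions for input, output, branching, \textsf{CONS},
\textsf{CAR}, \textsf{CDR}, \textsf{ATOM} and unrestricted \textsf{EQ}.

\begin{thm}
Every such program that solves \ALIAS\ on-line needs
$\Omega(n\log n/\log\log n)$ steps on some input of length $n$.
\end{thm}
\begin{proof}
A binding is now the address of a pair together with its two components. It is
written by \textsf{CONS} and read by \textsf{CAR} and \textsf{CDR}. The
interface consists of the program counter, the registers and the number of
allocated pairs. The Size Lemma is immediate. Pairs never change, so under the
hypotheses of the Transfer Lemma the two computations on $v$ agree step by step.
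In the Covering Lemma the tree becomes a forest with at most one root per
register, and the bound becomes $O(1)+X/\ell$. This changes only the additive
constant in Proposition~\ref{prop:request}.
\end{proof}

\section{Conclusions}\label{sect:concl}

Lazy evaluation cannot simulate assignment on-line with constant overhead, even
for problems over a finite alphabet. The worst-case overhead lies between
$\Omega(\log n/\log\log n)$ and $O(\log n)$, for lazy and eager programs alike.
The lower bound comes from the discipline that makes sharing sound: only values
are copied, and a suspension is replaced only by a value equal to it.

Two questions remain. We have not determined whether the factor $\log\log n$ can
be removed. Nor does our argument apply to off-line computation, since it needs
each request to be unpredictable until it arrives.

\end{document}
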